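\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\eqdef{\triangleq}
\def\ind{{\bf 1}}
\def\as{{\alpha^{\ast}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{\textbf{Reflected Modulated Branching Processes, Conditional
Moments and a Short Proof of the Power Law}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A population that reproduces at randomly modulated rates and is kept
above a fixed barrier typically has a power law size distribution.
Jelenkovi\'c and Tan proved this for stationary and ergodic
modulation under polynomial G\"artner-Ellis conditions, and showed
that the exponent depends on the offspring distributions only through
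their means.

We give a short, self-contained proof of their theorem. Given the
modulating process, the mean of the population is bounded below by
one reflected multiplicative process, and its $L^p$ norm is bounded
above by another with almost the same multipliers. The two tail
bounds then follow from the Markov and Cauchy-Schwarz inequalities.
No result from large deviations, queueing or renewal theory is
assumed. The same argument replaces the exponential moment condition
on the offspring by a single polynomial moment.

\vspace{0.2in}
\noindent {\bf Keywords:} Branching processes in random environment,
reflecting barrier, power laws, conditional moments, second moment
method, G\"artner-Ellis conditions.
\end{abstract}

\section{Introduction}

Random proportional growth, combined with a mechanism that keeps the
system away from zero, is a standard explanation of power laws. Its
rigorous study goes back to Kesten in 1973 \cite{Kesten73} and to
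Goldie in 1991 \cite{Goldie91}, who also related reflected
multiplicative processes to queues. In a real population, however,
individuals reproduce separately, and growth is proportional only on
average. To model this, Jelenkovi\'c and Tan \cite{JT} introduced the
\emph{reflected modulated branching process}. Their main theorem says
that its stationary size $\Lambda$ has the same power law exponent as
the stationary value $M$ of the multiplicative process driven by the
offspring means. The modulating process need not be independent or
Markovian.

The proof in \cite{JT} compares the two processes along sample paths.
Since only large populations follow their means, the barrier is
raised to a power of the level $x$. This calls for concentration
bounds that hold for all large population sizes at once, truncations
of the time horizon so that these bounds can be summed, and couplings
that lead back to the original barrier. The argument takes seven
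lemmas and a corollary, and it applies the theorem of Glynn and Whitt
\cite{GW94} to two perturbed sequences. We know of no other proof in
this generality.

For i.i.d.\ modulation, exact asymptotics are known for this and
related models; see Kesten, Kozlov and Spitzer \cite{KKS75},
Afanasyev \cite{Af01}, Theorem~7 of \cite{JT}, Buraczewski and
Dyszewski \cite{BD}, Basrak and Kevei \cite{BK} and, most recently,
Gonz\'alez et al.\ \cite{GMPV}. These results rest on renewal theory
or on tilting an i.i.d.\ sequence, and they do not cover the
dependent case.

In this paper we compare conditional moments instead of paths. Let
$\E_J$ denote expectation given the whole modulating process. We show
that, for $p\geq 1$ and $\rho>1$, there is a constant $L$ such that
\begin{equation}\label{eq:sandwich}
 M\;\leq\;\E_J[\Lambda]\;\leq\;\big(\E_J[\Lambda^p]\big)^{1/p}
 \;\leq\;L M_\rho ,
\end{equation}
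where $M_\rho$ is $M$ with every multiplier increased by the factor
$\rho$. The first inequality is immediate, and the last comes from
applying Minkowski's inequality to one generation. Both tail bounds
follow from (\ref{eq:sandwich}). The barrier never moves and there
are no exceptional generations to exclude, so the concentration
bounds, truncations and couplings all disappear. The two facts that
we need about multiplicative processes are also proved here, in a few
lines each.

The individual tools are known. Inflating the means by a factor close
to one comes from \cite{JT}. Splitting a generation into its
conditional mean and a fluctuation of smaller order is standard for
i.i.d.\ modulation; see the proof of Theorem~7 in \cite{JT}, Lemma~2
of \cite{BK}, and \cite{GMPV}. Conditional $L^p$ estimates for
supercritical processes appear in Huang and Liu \cite{HL}. Our lower
bound uses the Paley-Zygmund second moment argument, and second
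moment bounds have long been used for survival in varying
environments \cite{Ag75,Ke20}. The statement about $M$ is due to
Glynn and Whitt \cite{GW94}, and our proof of it condenses the usual
Chernoff and G\"artner-Ellis arguments \cite{DZ98}. What we add is
the comparison (\ref{eq:sandwich}) and the observation that it yields
the whole theorem.

Section~\ref{s:model} defines the model and Section~\ref{s:main}
states the results. Section~\ref{s:discussion} discusses weaker
moment conditions. The proofs are in Section~\ref{s:proofs}, where
Subsection~\ref{ss:mainproof} contains the entire proof of the main
theorem.

\section{Reflected Modulated Branching Processes}\label{s:model}

We use the model of \cite{JT}. The modulating process
$J=\{J_n\}_{n\in\mathbb Z}$ is stationary and ergodic, with values in
the positive integers. The offspring numbers $B_n^i(j)$ are
nonnegative integers, independent of each other and of $J$. Each
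$B_n^i(j)$ is distributed as a variable $B(j)$ with finite mean
$\mu(j)$. Thus, $m$ individuals at time $n$ have
\[
 F_n(m)\eqdef\sum_{i=1}^{m}B_n^i(J_n)
\]
children in total.

\begin{definition}
The reflected modulated branching process with integer barrier
$l\geq1$ is given by
\begin{equation}\label{eq:rmbp}
 \Lambda_{n+1}=\max\big(F_n(\Lambda_n),\,l\big).
\end{equation}
\end{definition}

Its stationary size is obtained by the backward construction of
Loynes \cite{Lo62}. Put $Z_0=l$ and
$Z_{-n}=F_{-1}\circ\cdots\circ F_{-n}(l)$. The maps $F_k$ are
nondecreasing, so they commute with maxima. Hence the solution of
(\ref{eq:rmbp}) that starts from $l$ at time $-n$ equals
$\max_{0\leq k\leq n}Z_{-k}$ at time $0$. As $n\to\infty$, this value
increases to
\begin{equation}\label{eq:Lambda}
 \Lambda\eqdef\sup_{n\geq0}Z_{-n},
\end{equation}
which is the variable studied in \cite{JT}. By stationarity,
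$\Lambda_n$ converges to $\Lambda$ in distribution when
$\Lambda_0=l$. Other initial values give the same limit; see
Remark~\ref{r:initial}.

We write $\Pr_J$ and $\E_J$ for probability and expectation over the
offspring numbers with the whole path $J$ held fixed, and we set
\[
 \|X\|_p\eqdef\big(\E_J[|X|^p]\big)^{1/p}.
\]
Note that this norm is a function of $J$.

\subsection{Reflected Multiplicative Processes}

Let $\Pi_0=1$ and $\Pi_n=\prod_{i=-n}^{-1}\mu(J_i)$ for $n\geq 1$,
and define, for $\rho>1$,
\[
 M\eqdef\sup_{n\geq0}\Pi_n,\qquad
 M_\rho\eqdef\sup_{n\geq0}\rho^n\Pi_n .
\]
These are the stationary values of the recursions
$u_{n+1}=\max(\mu(J_n)u_n,1)$ and $u_{n+1}=\max(\rho\mu(J_n)u_n,1)$,
whose logarithms are waiting times in single server queues. In
\cite{JT} the convention is $\Pi_0=l$, which gives the same event
$\{M>x\}$ for $x\geq l$.

\begin{definition}
The polynomial G\"artner-Ellis conditions hold with exponent $\as>0$
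if
\begin{enumerate}
\item[1)] $\Psi(\alpha)\eqdef\lim_{n\to\infty}
 n^{-1}\log\E[\Pi_n^{\alpha}]$ exists for all $\alpha$ near $\as$;
\item[2)] $\Psi$ is finite and differentiable near $\as$, and
 $\Psi(\as)=0<\Psi'(\as)$;
\item[3)] for some $\varepsilon>0$, the moments
 $\E[\Pi_n^{\as+\varepsilon}]$, $n\geq1$, are finite.
\end{enumerate}
\end{definition}

\section{Main Results}\label{s:main}

From now on we make the standing assumption of Section~3 of
\cite{JT},
\[
 \underline{\mu}\eqdef\inf_j\mu(j)>0 .
\]
The following is the main theorem (Theorem~3) of that paper.

\begin{theorem}\label{t:main}
Suppose that the polynomial G\"artner-Ellis conditions hold and that
\begin{equation}\label{eq:exp}
 \sup_j\E\big[e^{\theta|B(j)-\mu(j)|}\big]<\infty
 \quad\text{for some }\theta>0 .
\end{equation}
Then
\[
 \lim_{x\to\infty}\frac{\log\Pr[\Lambda>x]}{\log x}
 =\lim_{x\to\infty}\frac{\log\Pr[M>x]}{\log x}=-\as .
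\]
\end{theorem}

The companion result for populations that always contract, Theorem~4
of \cite{JT}, is a by-product of the proof.

\begin{theorem}\label{t:contract}
If $\sup_j\mu(j)<1$ and (\ref{eq:exp}) holds, then
$\log\Pr[\Lambda>x]/\log x\to-\infty$ as $x\to\infty$.
\end{theorem}

\begin{remark}\label{r:initial}
In both theorems, $\Lambda_n$ converges in distribution to $\Lambda$
from any a.s.\ finite $\Lambda_0$. Indeed, let
$G_n=F_{n-1}\circ\cdots\circ F_0$. Then $\Lambda_n$ is the maximum of
$G_n(\Lambda_0)$ and a positive term that does not involve
$\Lambda_0$. For every integer $z\geq 1$, Markov's inequality given
$J$ and stationarity yield
\[
 \Pr[G_n(\Lambda_0)\neq0]\leq\Pr[\Lambda_0>z]+\E[\min(1,z\Pi_n)] .
\]
In both settings $\Pi_n\to0$ a.s.\ (see Lemma~\ref{l:moment} for the
first), so it suffices to let $n\to\infty$ and then $z\to\infty$.
\end{remark}

\noindent The \textbf{proofs} of Theorems~\ref{t:main} and
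\ref{t:contract} are given in Subsections~\ref{ss:mainproof} and
\ref{ss:other}.

\section{Discussion of the Moment Condition}\label{s:discussion}

Nothing in this section is needed for Theorem~\ref{t:main}. Remark~7
of \cite{JT} suggests that (\ref{eq:exp}) might be replaced by a
uniformly bounded moment of some order above $\as$, at the price of a
much harder proof. With our approach only two exponents change.

\begin{theorem}\label{t:poly}
Theorem~\ref{t:main} remains true if (\ref{eq:exp}) is replaced by
$\sup_j\E[|B(j)-\mu(j)|^p]<\infty$ for some $p>1$ with $p\geq\as$.
\end{theorem}

\noindent The \textbf{proof} is given in Subsection~\ref{ss:other}.
This confirms the suggestion when $\as\geq1$. The next example shows
that, for $\as<1$, the requirement $p>1$ cannot in general be
dropped.

\begin{example}
Let $\{X_n\}$ be i.i.d., equal to $2$ with probability $2/5$ and to
$1/2$ otherwise. Since $\E[\log X_0]<0$, the variable
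$N_n=\sup_{k\geq0}\prod_{i=n}^{n+k-1}X_i$ is a.s.\ a finite positive
integer. Let $J_n$ encode the pair $(X_n,N_n)$; this process is
stationary and ergodic. In state $(\xi,N)$, an individual has $2N$
children with probability $\xi/(2N)$ and none otherwise. Then
$\mu(J_n)=X_n$, conditions 1)--3) hold with $\as=\log_2(3/2)<3/4$,
and $\sup_j\E[|B(j)-\mu(j)|]\leq4$.

Take $l=1$. Then $\E_J[Z_{-n}]=\Pi_n$ and, for $n\geq 1$,
$\Pr_J[Z_{-n}>0]\leq1/N_{-n}\leq1/\Pi_n$. H\"older's inequality gives
$\E_J[Z_{-n}^{3/4}]\leq\Pi_n^{3/4}\Pi_n^{-1/4}$, and so
\[
 \E[\Lambda^{3/4}]\leq\sum_{n\geq0}\E[\Pi_n^{1/2}]
 =\sum_{n\geq0}\Big(\frac{7}{5\sqrt2}\Big)^n<\infty .
\]
Thus $\Pr[\Lambda>x]=O(x^{-3/4})$, and the conclusion of
Theorem~\ref{t:main} fails.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:mainproof}

\subsubsection{Upper Bound}

The first lemma is the last inequality in (\ref{eq:sandwich}). It
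holds for every path of $J$.

\begin{lemma}\label{l:norm}
Assume (\ref{eq:exp}). For every even integer $p\geq2$ and every
$\rho>1$, there is a nonrandom $L<\infty$ such that
$\|\Lambda\|_p\leq LM_\rho$.
\end{lemma}

\begin{proof}
By (\ref{eq:exp}), $\sigma^p\eqdef\sup_j\E[|B(j)-\mu(j)|^p]$ is
finite. Given $J$, the fluctuation $D_k(m)\eqdef F_k(m)-\mu(J_k)m$ is
a sum of $m$ independent centered variables. When $D_k(m)^p$ is
expanded, a term has mean zero unless each of its indices is
repeated, in which case it has at most $p/2$ distinct indices. There
are at most $m^{p/2}(p/2)^p$ such terms, and each has mean at most
$\sigma^p$ by H\"older's inequality. Hence, with $K=p\sigma/2$,
\begin{equation}\label{eq:fluct}
 \|D_k(m)\|_p\leq K\sqrt m .
\end{equation}

Now start (\ref{eq:rmbp}) from $\Lambda_{-n}=l$ and put
$u_k=\|\Lambda_k\|_p$. Given $J$, the size $\Lambda_k$ is independent
of the map $D_k$, so (\ref{eq:fluct}) and Jensen's inequality give
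$\|D_k(\Lambda_k)\|_p\leq K\|\sqrt{\Lambda_k}\|_p\leq K\sqrt{u_k}$.
Since $\Lambda_{k+1}\leq\mu(J_k)\Lambda_k+|D_k(\Lambda_k)|+l$,
Minkowski's inequality yields
\[
 u_{k+1}\leq\mu(J_k)u_k+K\sqrt{u_k}+l\leq g\big(\mu(J_k)u_k\big),
 \qquad g(v)\eqdef v+K\sqrt{v/\underline{\mu}}+l .
\]
The function $g$ is increasing, and $g(v)\leq\rho v$ for all $v$
above some $v_0$. Therefore, with $L=g(v_0)\geq l$,
\[
 u_{k+1}\leq\max\big(\rho\mu(J_k)u_k,\;L\big).
\]
Iterating from $u_{-n}=l$ gives
$u_0\leq L\max_{0\leq k\leq n}\rho^k\Pi_k\leq LM_\rho$. As
$n\to\infty$, $u_0$ increases to $\|\Lambda\|_p$ by monotone
convergence.
\end{proof}

The second lemma shows that the factor $\rho$ costs little.

\begin{lemma}\label{l:moment}
Under conditions 1)--3), for every $0<\alpha<\as$ there is $\rho>1$
such that $\E[M_\rho^\alpha]<\infty$.
\end{lemma}

\begin{proof}
It suffices to treat $\alpha$ close to $\as$, where $\Psi(\alpha)<0$
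by 2). Choose $\rho>1$ with $\alpha\log\rho+\Psi(\alpha)<0$. Then
$\E[M_\rho^\alpha]\leq\sum_{n\geq0}\rho^{\alpha n}\E[\Pi_n^\alpha]$.
The terms are finite by 3) and decay exponentially by 1).
\end{proof}

\begin{proof}[Proof of the upper bound]
Fix $0<\alpha<\as$. Take $\rho$ from Lemma~\ref{l:moment} and an even
$p\geq\as$. By Jensen's inequality and Lemma~\ref{l:norm},
\[
 \E[\Lambda^\alpha]\leq\E\big[\|\Lambda\|_p^\alpha\big]
 \leq L^\alpha\,\E[M_\rho^\alpha]<\infty .
\]
Also $M\leq M_\rho$. By Markov's inequality, both $\Pr[\Lambda>x]$
and $\Pr[M>x]$ are $O(x^{-\alpha})$. Now let $\alpha\uparrow\as$.
\end{proof}

\subsubsection{Lower Bound}

We first bound the tail of $M$ from below.

\begin{lemma}\label{l:lowerM}
Under conditions 1) and 2), $\Pr[M>x]\geq x^{-\as+o(1)}$ as
$x\to\infty$.
\end{lemma}

\begin{proof}
Fix $0<b<\Psi'(\as)<c$. Since $\Psi(\as)=0$, we can choose a small
$t>0$ with $\Psi(\as-t)+bt<0$ and $\Psi(\as+t)-ct<0$. We have
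\[
 \Pi_n^{\as}\leq e^{btn}\,\Pi_n^{\as-t}+e^{-ctn}\,\Pi_n^{\as+t}
 +e^{\as cn}\,\ind\big(\Pi_n>e^{bn}\big),
\]
because the first term on the right suffices when $\Pi_n\leq e^{bn}$,
the second when $\Pi_n\geq e^{cn}$, and the third in between. Take
expectations. By 1), the left side becomes $e^{o(n)}$, while the
first two terms on the right decay exponentially. Hence
$\Pr[\Pi_n>e^{bn}]\geq e^{-\as cn+o(n)}$. Choosing
$n=\lceil b^{-1}\log x\rceil$ gives
$\Pr[M>x]\geq x^{-\as c/b+o(1)}$, and $c/b$ can be taken arbitrarily
close to $1$.
\end{proof}

We now pass from $M$ to $\Lambda$, using Lemma~\ref{l:norm} a second
time.

\begin{proof}[Proof of the lower bound]
By (\ref{eq:Lambda}), $\E_J[\Lambda]\geq\E_J[Z_{-n}]=l\,\Pi_n$ for
every $n$, and so $\E_J[\Lambda]\geq M$.

Fix $\delta>0$ and choose $\alpha<\as$ with $\alpha(1+\delta)>\as$.
Take $\rho$ from Lemma~\ref{l:moment}, and $L$ from
Lemma~\ref{l:norm} with $p=2$. The event
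\[
 A_x\eqdef\big\{M>2x,\;M_\rho\leq x^{1+\delta}\big\}
\]
depends only on $J$. By Markov's inequality and Lemma~\ref{l:lowerM},
\[
 \Pr[A_x]\geq\Pr[M>2x]-\E[M_\rho^\alpha]\,x^{-\alpha(1+\delta)}
 \geq x^{-\as+o(1)} .
\]
On $A_x$ we have $\|\Lambda\|_2\leq Lx^{1+\delta}$, so the
Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:PZ}
 2x<\E_J[\Lambda]\leq x+\E_J[\Lambda\,\ind(\Lambda>x)]
 \leq x+Lx^{1+\delta}\,\Pr_J[\Lambda>x]^{1/2}.
\end{equation}
Thus $\Pr_J[\Lambda>x]\geq(Lx^{\delta})^{-2}$ on $A_x$, and
\[
 \Pr[\Lambda>x]\geq(Lx^{\delta})^{-2}\,\Pr[A_x]
 \geq x^{-\as-2\delta+o(1)} .
\]
Since $\delta>0$ is arbitrary, Theorem~\ref{t:main} follows.
\end{proof}

\subsection{Proofs of Theorems \ref{t:contract} and
\ref{t:poly}}\label{ss:other}

\begin{proof}[Proof of Theorem \ref{t:contract}]
For $\rho=1/\sup_j\mu(j)>1$ we have $M_\rho=1$. By
Lemma~\ref{l:norm}, all moments of $\Lambda$ are finite, so
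$\Pr[\Lambda>x]=O(x^{-p})$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:poly}]
The Marcinkiewicz-Zygmund inequality (Section 10.3 of \cite{CT97})
states that independent centered variables $Y_1,\dots,Y_m$ satisfy
$\E[|\sum_iY_i|^p]\leq C_p\,\E[(\sum_iY_i^2)^{p/2}]$ for $p\geq1$,
where $C_p$ depends only on $p$. Moreover,
$(\sum_iY_i^2)^{p/2}\leq m^{\max(p/2-1,\,0)}\sum_i|Y_i|^p$. Hence,
for the given $p$, we can replace (\ref{eq:fluct}) by
\[
 \|D_k(m)\|_p\leq Km^{\gamma},\qquad
 \gamma=\max(1/2,1/p)<1,\quad K=C_p^{1/p}\sigma .
\]
The rest of the proof of Lemma~\ref{l:norm} applies with
$g(v)=v+K(v/\underline{\mu})^{\gamma}+l$, so the lemma holds for this
$p$. The upper bound is unchanged because $p\geq\as$. In
(\ref{eq:PZ}), H\"older's inequality with exponent $p$ gives
$\Pr_J[\Lambda>x]\geq(Lx^\delta)^{-p/(p-1)}$ on $A_x$, and the lower
bound again follows by letting $\delta\downarrow0$.
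\end{proof}

\end{document}
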